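\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\er{{\mathbb R}}
\def\ve{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary comparison of weak and strong moments\\ of log-concave vectors in $\ell_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Lata{\l}a and Strzelecka that compares weak and strong moments of
log-concave vectors in subspaces of $\ell_r$, with a constant linear in $r$. A Gaussian computation settles the
case $r=1$, and an induction on the moment gives all $r$. The Paouris inequality is not assumed: it follows from
the same computation.
\end{abstract}

\section{Introduction and Main Results}

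A Radon probability measure $\mu$ on a normed space is log-concave if
$\mu(\lambda A+(1-\lambda)B)\geq\mu(A)^{\lambda}\mu(B)^{1-\lambda}$ whenever $A,B$ are nonempty compact sets and
$0<\lambda<1$. The same name is given to random vectors with such a law. We refer to \cite{Bo,BGVV} for the
general theory. Throughout, $\|\cdot\|_r$ is the $\ell_r$-norm, $r'$ is the exponent conjugate to $r$, and
$\|Z\|_{L_p}:=(\Ex|Z|^p)^{1/p}$ for a real random variable $Z$.

Paouris \cite{Pa} discovered that the high moments of the Euclidean norm of a log-concave vector are governed by
its one-dimensional marginals. In the form given in \cite{ALLOPT}, his inequality reads
\begin{equation}
\label{eq:Paouris}
(\Ex\|X\|_2^p)^{1/p}\leq C\Big(\Ex\|X\|_2+\sup_{\|t\|_2\leq 1}\|\langle t,X\rangle\|_{L_p}\Big)
\quad\mbox{ for }p\geq 1,
\end{equation}
with $C$ an absolute constant. Lata{\l}a \cite{La2} conjectured that every norm obeys such a bound, and Lata{\l}a
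and Strzelecka \cite[Theorem 2]{LS} obtained the following result.

\begin{thm}
\label{thm:main}
There is an absolute constant $C$ with the following property. If $1\leq r<\infty$, a normed space
$(F,\|\cdot\|)$ embeds isometrically in $\ell_r$, and $X$ is a log-concave vector in $F$, then
\[
(\Ex\|X\|^p)^{1/p}\leq Cr\Big(\Ex\|X\|+\sup_{\varphi\in F^*,\ \|\varphi\|_*\leq 1}\|\varphi(X)\|_{L_p}\Big)
\quad\mbox{ for }p\geq 1.
\]
\end{thm}

We know of two earlier proofs. The original one starts from \eqref{eq:Paouris} and passes through a stronger
estimate for truncated coordinates, which requires a multiscale decomposition and a counting lemma. Recently
Zhang \cite{Zh} proved the whole conjecture, even with coefficient one in front of the mean. His argument
compares optimal couplings under constraints on mutual information, by means of displacement convexity of entropy
and resampling.

The purpose of this note is to prove Theorem \ref{thm:main} by direct calculation, without any of these tools.
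Beyond the inequalities of Jensen, H\"older and Chebyshev, we need only the basic stability properties of
log-concavity and the comparison of moments of a \emph{real} log-concave variable. We do not recover Zhang's
theorem for general norms.

Let $J\colon F\to\ell_r$ be a linear isometric embedding and let $X^{(n)}$ consist of the first $n$ coordinates
of $JX$. Then $X^{(n)}$ is log-concave and $\|X^{(n)}\|_r$ increases to $\|X\|$. For $\|t\|_{r'}\leq 1$ the
variable $\langle t,X^{(n)}\rangle$ has the form $\varphi(X)$ with $\|\varphi\|_*\leq 1$. By monotone
convergence, Theorem \ref{thm:main} thus reduces to the next statement, in which $C_0$ is the absolute constant
from \eqref{eq:Borell} below and
\[
\sigma_{r,X}(p):=\sup_{\|t\|_{r'}\leq 1}\|\langle t,X\rangle\|_{L_p}.
\]

\begin{thm}
\label{thm:finite}
For every log-concave vector $X$ in $\er^n$ and all $r,p\in[1,\infty)$,
\[
(\Ex\|X\|_r^p)^{1/p}\leq 640C_0^2\,r\big(\Ex\|X\|_r+\sigma_{r,X}(p)\big).
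\]
\end{thm}

We derive it from two independent propositions. The first is a version of \eqref{eq:Paouris} in which the
directions are restricted to the same set $T$ on both sides. When $T$ is the vertex set of a box, it controls
weighted $\ell_1$-norms.

\begin{prop}
\label{prop:gauss}
Let $X$ be a log-concave vector in $\er^n$ and let $T$ be a nonempty compact subset of the Euclidean unit ball.
For every integer $k\geq 1$,
\[
\Big\|\max_{t\in T}|\langle t,X\rangle|\Big\|_{L_{k/2}}
\leq 8\Big((\Ex\|X\|_2^2)^{1/2}+\sup_{t\in T}\|\langle t,X\rangle\|_{L_k}\Big).
\]
\end{prop}

The second leads from weighted $\ell_1$-norms to the $\ell_r$-norm. Since
$\|x\|_r=\sup_{\|a\|_{r'}\leq 1}\sum_i|a_ix_i|$, it says that this supremum can be taken outside the
expectation.

\begin{prop}
\label{prop:induction}
For every log-concave vector $X$ in $\er^n$ and all $r,p\in[1,\infty)$,
\[
(\Ex\|X\|_r^p)^{1/p}\leq 16C_0r\tau,\quad\mbox{ where }\quad
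\tau:=\sup_{\|a\|_{r'}\leq 1}\Big\|\sum_{i=1}^n|a_iX_i|\Big\|_{L_{2p}}.
\]
\end{prop}

\begin{rem}
Several ingredients come from earlier work. Projecting onto a random space of dimension comparable to $p$ is the
idea of Paouris \cite{Pa}, who also related averages of marginal densities to negative moments of distances
\cite{Pa2}. A Gaussian matrix and the inequality $f(w/2)^2\geq f(w)f(0)$ are used in \cite{ALLOPT}. Packing
estimates for ellipsoids, close in spirit to Proposition \ref{prop:gauss}, are obtained by dimension reduction in
\cite{MMP}. What we add is Gaussian noise and a two-sided estimate of a single expectation. These take the place
of the Gaussian concentration and Gordon's minimax inequality needed in \cite{ALLOPT}.

Conditioning successively on coordinate half-spaces goes back to \cite{La1,La3}. It is also the basis of
\cite{LS}, where the passage to weighted $\ell_1$-norms by duality and a diagonal rescaling appear as well. Our
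contribution here is the induction hypothesis \eqref{eq:hyp}, which handles conditioning events of all
probabilities at once and so leaves nothing to decompose or count.
\end{rem}

\section{Proofs}

The letter $\mu$ denotes the law of $X$. A subscript on $\Ex$ lists the variables over which we integrate.

We use three classical facts, for which see \cite{Bo,Pr,BGVV}. First, log-concavity of a vector survives
continuous linear maps and conditioning on an open convex set of positive probability. Second, if $W$ is a
log-concave vector in $\er^k$, then $w\mapsto\Ex\exp(-\|w-W\|_2^2/2)$ is a log-concave function. (This is
Pr\'ekopa's theorem on marginals, applied in the affine hull of the support of $W$, where $W$ has a log-concave
density.) Third, a real log-concave variable $Z$ has all moments finite, and
\begin{equation}
\label{eq:Borell}
\|Z\|_{L_p}\leq C_0\frac pq\|Z\|_{L_q}\quad\mbox{ for }p\geq q\geq 1,
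\end{equation}
where $C_0$ is an absolute constant \cite[Theorem 2.4.6]{BGVV}. Recall also that a standard Gaussian vector $G$
in $\er^k$ satisfies
\begin{equation}
\label{eq:chi}
\Ex\exp(\alpha\|G\|_2^2/2)=(1-\alpha)^{-k/2}\quad\mbox{ for }\alpha<1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:gauss}]
By homogeneity we may assume that $\Ex\|X\|_2^2=1$. Put
\[
N(x):=\max_{t\in T}|\langle t,x\rangle|,\qquad \sigma:=\sup_{t\in T}\|\langle t,X\rangle\|_{L_k}.
\]
Let $\Gamma$ be a $k\times n$ matrix and $G$ a vector in $\er^k$, whose entries are standard Gaussian variables,
independent of each other and of $X$. For fixed $\Gamma$, the function
\[
f_\Gamma(w):=\int\exp(-\|w-\Gamma y\|_2^2/2)\,d\mu(y),\qquad w\in\er^k,
\]
is positive and log-concave, and $(2\pi)^{-k/2}f_\Gamma$ is the density of $\Gamma X+G$. We estimate
\[
Q:=\Ex\big[f_\Gamma(\Gamma X+G)^{-1/2}\big]
\]
from both sides. A log-concave vector rarely falls where its own density is small, so $Q$ is not large. On the
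other hand, a point $x$ with large $N(x)$ is typically sent to just such a place.

\emph{Upper bound.} Log-concavity gives $f_\Gamma(w)^{1/2}\leq f_\Gamma(0)^{-1/2}f_\Gamma(w/2)$. Integrating in
$w$, we get
\[
\Ex_{X,G}\big[f_\Gamma(\Gamma X+G)^{-1/2}\big]
=(2\pi)^{-k/2}\int_{\er^k}f_\Gamma(w)^{1/2}\,dw\leq 2^kf_\Gamma(0)^{-1/2}.
\]
Let $(u_j)$ be an orthonormal eigenbasis of the matrix $\Ex XX^{\top}$. Its eigenvalues $\lambda_j$ are
nonnegative and add up to $1$, so two applications of Jensen's inequality yield
\[
f_\Gamma(0)^{-1/2}\leq\exp\Big(\frac14\Ex_X\|\Gamma X\|_2^2\Big)
=\exp\Big(\frac14\sum_j\lambda_j\|\Gamma u_j\|_2^2\Big)
\leq\sum_j\lambda_j\exp\Big(\frac14\|\Gamma u_j\|_2^2\Big).
\]
Each $\Gamma u_j$ is distributed as $G$. Hence \eqref{eq:chi} gives $Q\leq 2^k2^{k/2}=8^{k/2}$.

\emph{Lower bound.} Fix $x\in\er^n$. For every $y$, the vector $\Gamma(x-y)+G$ is distributed as
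$(1+\|x-y\|_2^2)^{1/2}G$. Thus, by \eqref{eq:chi},
\[
\Ex f_\Gamma(\Gamma x+G)=\int(2+\|x-y\|_2^2)^{-k/2}\,d\mu(y).
\]
Choose $t\in T$ with $N(x)=|\langle t,x\rangle|$. For every $y$,
\[
N(x)\leq\|x-y\|_2+|\langle t,y\rangle|\leq(2+\|x-y\|_2^2)^{1/2}\big(1+|\langle t,y\rangle|\big),
\]
and therefore
\[
N(x)^k\,\Ex f_\Gamma(\Gamma x+G)\leq\int\big(1+|\langle t,y\rangle|\big)^k\,d\mu(y)\leq(1+\sigma)^k.
\]
Since $s\mapsto s^{-1/2}$ is convex, it follows that
\[
N(x)^{k/2}\leq(1+\sigma)^{k/2}\,\Ex\big[f_\Gamma(\Gamma x+G)^{-1/2}\big].
\]
Integration with respect to $\mu$ gives $\Ex N(X)^{k/2}\leq(1+\sigma)^{k/2}Q\leq(8(1+\sigma))^{k/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:induction}]
Put $L:=16C_0r\tau$. We show by induction on $l=0,1,\ldots,\lceil p/r\rceil$ that
\begin{equation}
\label{eq:hyp}
\int_K\|x\|_r^{rl}\,d\mu(x)\leq L^{rl}\mu(K)^{1-rl/(2p)}
\quad\mbox{ for all open convex }K\mbox{ with }\mu(K)>0.
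\end{equation}
The proposition follows on taking $K=\er^n$ and $l=\lceil p/r\rceil$, because then $rl\geq p$.

The case $l=0$ is trivial. Assume \eqref{eq:hyp} for some $l<p/r$ and note that $\theta:=1-rl/(2p)>1/2$. Fix $K$
and let $Y$ have the law of $X$ conditioned on $\{X\in K\}$. By duality and H\"older's inequality,
\begin{equation}
\label{eq:means}
\Big(\sum_{i=1}^n(\Ex|Y_i|)^r\Big)^{1/r}
=\sup_{\|a\|_{r'}\leq 1}\frac1{\mu(K)}\int_K\sum_{i=1}^n|a_ix_i|\,d\mu(x)\leq\tau\mu(K)^{-1/(2p)}.
\end{equation}
For $\ve=\pm1$ and $s>0$ the set $K_{i,\ve,s}:=K\cap\{x\colon\ \ve x_i>s\}$ is open and convex, and
\[
\mu(K_{i,\ve,s})^\theta=\mu(K)^\theta\,\Pr(\ve Y_i>s)^\theta\leq\mu(K)^\theta\,\Pr(|Y_i|>s)^{1/2}.
\]
Write one factor $\|x\|_r^r$ as $\sum_{i,\ve}\int_0^\infty rs^{r-1}{\mathbf 1}_{\{\ve x_i>s\}}\,ds$ and apply
\eqref{eq:hyp} to the sets $K_{i,\ve,s}$ (those of measure zero contribute nothing). We obtain
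\begin{align*}
\int_K\|x\|_r^{r(l+1)}\,d\mu(x)
&=\sum_{i=1}^n\sum_{\ve=\pm1}\int_0^\infty rs^{r-1}\int_{K_{i,\ve,s}}\|x\|_r^{rl}\,d\mu(x)\,ds
\\
&\leq 2L^{rl}\mu(K)^\theta\sum_{i=1}^n\int_0^\infty rs^{r-1}\Pr(|Y_i|>s)^{1/2}\,ds.
\end{align*}
Let $b_i:=\|Y_i\|_{L_{4r}}$. Chebyshev's inequality gives $\Pr(|Y_i|>s)^{1/2}\leq\min\{1,(b_i/s)^{2r}\}$, so the
last integral is at most $2b_i^r$. As $Y_i$ is log-concave, \eqref{eq:Borell} shows that
$b_i\leq 4C_0r\Ex|Y_i|$. Together with \eqref{eq:means} this yields
\[
\int_K\|x\|_r^{r(l+1)}\,d\mu(x)\leq 4L^{rl}(4C_0r\tau)^r\mu(K)^{\theta-r/(2p)}
\leq L^{r(l+1)}\mu(K)^{1-r(l+1)/(2p)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $d_i:=\|X_i\|_{L_2}$. After deleting the coordinates that vanish almost surely, we may assume that all $d_i$
are positive. Fix $a\neq 0$ with $\|a\|_{r'}\leq 1$. By \eqref{eq:Borell} and H\"older's inequality,
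\[
D:=\sum_{i=1}^n|a_i|d_i\leq 2C_0\Ex\sum_{i=1}^n|a_iX_i|\leq 2C_0\Ex\|X\|_r.
\]
Define a log-concave vector $Z$ and unit vectors $t^\ve$, $\ve\in\{-1,1\}^n$, by
\[
Z_i:=(D|a_i|/d_i)^{1/2}X_i,\qquad t^\ve_i:=\ve_i(|a_i|d_i/D)^{1/2}.
\]
Then $\Ex\|Z\|_2^2=D^2$ and $\langle t^\ve,Z\rangle=\sum_i\ve_i|a_i|X_i$. Apply Proposition \ref{prop:gauss} to
$Z$, the set of all $t^\ve$, and $k:=\lceil 4p\rceil\leq 5p$. Using \eqref{eq:Borell} once more, we get
\[
\Big\|\sum_{i=1}^n|a_iX_i|\Big\|_{L_{2p}}\leq 8\big(D+\sigma_{r,X}(k)\big)
\leq 40C_0\big(\Ex\|X\|_r+\sigma_{r,X}(p)\big).
\]
This bounds $\tau$, and Proposition \ref{prop:induction} completes the proof.
\end{proof}

\end{document}
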